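\documentclass[11pt, a4paper]{article}
\usepackage[textwidth=6.6in, textheight=24cm, nohead]{geometry}
\usepackage{amssymb, amsmath, amsthm, natbib}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\bibpunct{(}{)}{,}{a}{,}{,}

\def\ppn{\vskip 6pt \noindent }
\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\newcommand{\Fs}{{\cal F}}

\begin{document}

\title{An elementary proof of the convergence rate of the\\ Mellin-Meijer kernel density estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Mellin-Meijer kernel density estimator smooths a positive sample by multiplying each observation by a power of an $F$-distributed variable. The main theorem about it, due to Geenens, bounds its weighted mean integrated squared error by $O(\eta^4)+O((n\eta)^{-1})$, where $\eta$ is the smoothing parameter. The original argument goes through Mellin transforms, Meijer's $G$-functions and uniform expansions of ratios of Gamma functions. This paper gives a short elementary proof instead. On the logarithmic scale, the kernels are shifted powers of one log-concave function. This yields a single pointwise bound, from which the variance follows at once and the bias follows by Taylor's formula and the Cauchy-Schwarz inequality. The original statement omits two integrability conditions that its proof uses, and it is false without them. Both are shown to be necessary. The theorem is thus proved in every case in which it is true, over the whole original range of weights and kernels.
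\end{abstract}

\section{Introduction}\label{sec:intro}

Kernel estimation of a density $f$ supported on $\R^+$ calls for kernels which respect that support. A popular choice is an asymmetric kernel whose parameters depend on the point $x$ at which $f$ is estimated. Examples are the Gamma kernels of \cite{Chen00}, whose minimax properties were recently studied by \cite{Ouimet26}, and the kernels of \cite{Comte12} and \cite{Mnatsakanov12}. The resulting estimates do not, in general, integrate to one. \cite{Geenens17} proposed to attach a probability density to each observation instead. Given a sample $X_1,\ldots,X_n$ and a smoothing parameter $\eta>0$, his {\it Mellin-Meijer kernel density estimator} is
\begin{equation} \hat f(x) = \frac1n \sum_{k=1}^n \frac{1}{X_k} L_\eta^{(k)}\left(\frac{x}{X_k}\right), \label{eqn:est} \end{equation}
where $L^{(k)}_\eta$ is a `Meijer density' whose parameters depend on $X_k$ and $\eta$. The main result of that paper, its Theorem 4.1, asserts that
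\begin{equation} \E\left(\int_0^\infty x^{2c-1}\left(\hat f(x)-f(x)\right)^2 dx\right) = O(\eta^4)+O((n\eta)^{-1}) \label{eqn:rate} \end{equation}
for all $c$ in an interval determined by the kernel and by the moments of $f$.\footnote{All numbering and comments refer to the arXiv version of July 2017. The later journal version was not available to us.}

\ppn The only derivation of (\ref{eqn:rate}) known to us is the original one. It moves the error to the complex plane by Parseval's identity for the Mellin transform. It then needs a formula for the square of a $G$-function, and expansions of the transforms of the kernel and of its square, based on results of \cite{Tricomi51} and \cite{Fields70} on ratios of Gamma functions. As those expansions break down for observations close to 0, both the bias and the variance are split at an auxiliary threshold, and the pieces are bounded one by one.

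\ppn The proof given here needs no expansion of special functions and no tuning of a threshold. It rests on one elementary bound on the kernel (Lemma \ref{lem:kernel}), which is valid for all observations and all $\eta$. Accordingly it yields an inequality for every sample size.

\ppn The statement itself requires some care. The assumptions of \cite{Geenens17} on $f$ concern only its moments and its local smoothness. They do not ensure that $\int x^{2c+1}f''^2(x)\,dx$ is finite, nor, for some negative $c$, that the variance is. As printed, the theorem is therefore false (Example \ref{ex:counter}). We add the two missing conditions and show that (\ref{eqn:rate}) implies both of them (Proposition \ref{prop:nec}). No case in which the theorem holds is lost.

\ppn The tools used are classical. Working with the logarithm of an $F$-variable is standard \citep{Prentice75}, and the form that we give to its density is that of a dispersion model \citep{Jorgensen97}. Expanding in the starting point of a jump, while keeping the size of the jump fixed, is the device behind the Kramers-Moyal expansion \citep{Kramers40,Moyal49}. The remainder is bounded by the test of \cite{Schur11}. In density estimation, the closest results are the bias expansions for `sample-smoothing' estimators in \cite{Hall90}, \cite{Jones94} and \cite{Hoffmann15}. The last of these treats asymmetric kernels through a Gaussian approximation. Such local expansions do not give (\ref{eqn:rate}), which requires a remainder that can be integrated over the whole of $\R^+$. Indeed, \cite{Terrell92} showed that distant observations may alter the order of the bias of a sample-smoothing estimator.

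\ppn Section \ref{sec:motiv} explains the idea and rewrites the Meijer densities. Section \ref{sec:Mkde} recalls the estimator and states the kernel bound. Section \ref{sec:asympt} contains the theorem and its converse, and Section \ref{sec:ccl} concludes. The proofs are gathered in the Appendix.

\section{Preliminaries}\label{sec:motiv}

\subsection{Motivation}

Let a real random variable have density $g$. When it takes the value $r$, add to it a jump with density $\ell(\cdot,r)$ and mean $\mu(r)$. The sum has density $\int G(v,s-v)\,dv$ at $s$, where $G(v,r)=\ell(v,r)g(r)$. (Integrals without limits are over $\R$.) Apply Taylor's formula to the {\it second} argument of $G$ around $s$, and integrate in $v$. As $\int G(v,s)\,dv=g(s)$ and $\int vG(v,s)\,dv=\mu(s)g(s)$, the result is the identity
\begin{equation} \int G(v,s-v)\,dv - g(s) = -(\mu g)'(s) + \int_0^1\!\!\int (1-\tau)\,v^2\,(\partial_r^2G)(v,s-\tau v)\,dv\,d\tau. \label{eqn:KM} \end{equation}
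Suppose that the jump is of size $\gamma$, that its mean is of size $\gamma^2$, and that differentiating in $r$ preserves these orders. Then the right-hand side is of size $\gamma^2$. It turns out that, on the logarithmic scale, the Meijer kernels have these properties uniformly.

\subsection{Meijer densities}

Fix $\xi>0$ and $\theta\in[0,\pi/2]$, and write $p=\cos^2\theta$ and $q=\sin^2\theta$, with the convention $1/0=\infty$. Throughout, $\lesssim$ denotes inequality up to a constant depending only on $\xi$, $\theta$ and the exponent $c$ in (\ref{eqn:rate}), and $\asymp$ denotes such an inequality in both directions.

\ppn For $\nu,\gamma>0$, let $a_1=\xi^2/(\gamma^2p)$ and $a_2=\xi^2/(\gamma^2q)$. The Meijer density $L_{\nu,\gamma,\xi,\theta}$ is defined in \citet[Section 2.4]{Geenens17} by
\begin{equation} \int_0^\infty x^{z}L_{\nu,\gamma,\xi,\theta}(x)\,dx = \nu^{z}\ \frac{\Gamma(a_1+\xi z)}{a_1^{\xi z}\,\Gamma(a_1)}\ \frac{\Gamma(a_2-\xi z)}{a_2^{-\xi z}\,\Gamma(a_2)}, \qquad -a_1<\xi\,\Re(z)<a_2, \label{eqn:Meijer} \end{equation}
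where a fraction with $a_i=\infty$ is read as 1. We shall use another description. Let $\psi$ be the strictly convex function given by
\begin{equation} \psi(0)=0, \qquad \psi'(w)=\xi\,\frac{e^{w/\xi}-1}{p+qe^{w/\xi}}, \qquad \psi''(w)=\frac{e^{w/\xi}}{(p+qe^{w/\xi})^2}. \label{eqn:psi} \end{equation}
It depends on neither $\nu$ nor $\gamma$, and the range of $\psi'$ is the interval $(-\xi/p,\xi/q)$.

\begin{proposition}\label{prop:log} If $\varepsilon$ has density $L_{\nu,\gamma,\xi,\theta}$, then $\log(\varepsilon/\nu)$ has density proportional to $e^{-\psi(w)/\gamma^2}$. In addition,
\begin{gather}
\psi(w)\asymp w^2 \ \text{ for } |w|\le1, \qquad \psi(w)\gtrsim|w| \ \text{ for } |w|\ge1, \label{eqn:psi1}\\
|\psi'(w)|+\psi''(w)\lesssim 1+\psi(w) \quad\text{and}\quad |w-\psi'(w)|\lesssim\psi(w) \quad\text{ for all } w. \label{eqn:psi2}
\end{gather}
\end{proposition}
\begin{proof} See Appendix. \end{proof}

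\section{Mellin-Meijer kernel density estimation}\label{sec:Mkde}

\subsection{The estimator}

Estimator (\ref{eqn:est}) is the average $\hat f=n^{-1}\sum_k\Lambda_{X_k}$ of the `bumps' $\Lambda_y(x)=y^{-1}L_{\nu,\gamma,\xi,\theta}(x/y)$, where
\begin{equation} \gamma^2=\frac{\eta^2}{\eta^2+y}, \qquad \nu=1+\Delta\gamma^2, \qquad \Delta=\frac12\left(1+\frac{\cos2\theta}{\xi}\right). \label{eqn:param} \end{equation}
Note that $0<\gamma<1$. The kernels exist for all $y$ and $\eta$ exactly when $\Delta\ge-1$, since $\nu$ must be positive. Except in the borderline case $\Delta=-1$, one has $\nu\asymp1$.

\ppn Now put $r=\log y$, and regard $\gamma$ and $b=\log\nu$ as functions of $r$. By Proposition \ref{prop:log}, the jump added to $r$ has density
\begin{equation} \ell(v,r)=\frac{e^{-u}}{Z}, \qquad\text{where}\quad u=\frac{\psi(w)}{\gamma^2},\quad w=v-b,\quad Z=\int e^{-u}\,dv. \label{eqn:ell} \end{equation}
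Call its mean $\mu(r)$. The density $g(s)=e^sf(e^s)$ of $\log X$ is estimated by
\[ \hat g(s)=e^s\hat f(e^s)=\frac1n\sum_{k=1}^n\ell(s-\log X_k,\log X_k). \]
With $\kappa=c-1$, the loss in (\ref{eqn:rate}) is
\begin{equation} \|\hat f-f\|_c^2 \doteq \int_0^\infty x^{2c-1}\left(\hat f(x)-f(x)\right)^2dx = \int e^{2\kappa s}\left(\hat g(s)-g(s)\right)^2ds. \label{eqn:norm} \end{equation}

\subsection{Meijer kernels}

The following bound governs both the bias and the variance.

\begin{lemma}\label{lem:kernel} Let $\Delta>-1$ and $-\xi/p<\kappa<\xi/q$. Then, for all $v,r\in\R$ and $\eta>0$,
\begin{equation} (1+e^{\kappa v})\,|\partial_r^j\ell(v,r)| \lesssim \frac{\gamma^3}{(\gamma^2+v^2)^2} \quad (j=0,1,2), \qquad |\mu(r)|+|\mu'(r)|\lesssim\gamma^2. \label{eqn:kernel} \end{equation}
More generally, whatever $\Delta$, this holds if $b=B(\gamma^2)$ for a fixed $B\in C^2[0,1]$ with $B(0)=0$, the constants then depending on $B$ as well.
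\end{lemma}
\begin{proof} See Appendix. \end{proof}

\section{Asymptotic properties}\label{sec:asympt}

We work under the four assumptions of \cite{Geenens17}.

\begin{assumption}\label{ass:iid} The $X_k$ are independent copies of a variable $X>0$ with density $f\in C^2(0,\infty)$. \end{assumption}
\begin{assumption}\label{ass:mom} $\E(X^{-\alpha})$ and $\E(X^\beta)$ are finite for some $\alpha,\beta\in(0,\infty]$ with $2\alpha+\beta>5/2$. An infinite value means that all moments of the corresponding sign are finite. \end{assumption}
\begin{assumption}\label{ass:ker} For every $\eta>0$, the kernels are Meijer densities with parameters (\ref{eqn:param}) (so that $\Delta\ge-1$), and $\xi/p>1/4-\beta/2$, $\xi/q>1-\alpha$. \end{assumption}
\begin{assumption}\label{ass:eta} $\eta=\eta_n\to0$ and $n\eta\to\infty$ as $n\to\infty$. \end{assumption}

\noindent The range of weights is also the original one:
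\begin{equation} \max\left(2-\alpha,\ \frac{3-2\alpha}{4},\ 1-\frac{\xi}{p}\right)<c<\min\left(\frac{3+2\beta}{4},\ 1+\frac{\xi}{q}\right). \label{eqn:ccond} \end{equation}
The two integrability conditions announced in the Introduction are
\begin{equation} I_c\doteq\int_0^\infty x^{2c+1}f''^2(x)\,dx<\infty \qquad\text{and}\qquad J_c\doteq\int_0^1x^{m(2c-2)}f(x)\,dx<\infty, \label{eqn:IJ} \end{equation}
where $m=1$ if $\Delta>-1$, and $m=2$ if $\Delta=-1$. The original proof tacitly needs the first when it bounds its bias term E, and the second when it bounds its variance term A-1-b. For $\Delta>-1$ and $c\ge0$ the second is automatic, because $2c-2\ge c-2>-\alpha$.

\begin{theorem}\label{thm:main} Under Assumptions \ref{ass:iid}-\ref{ass:eta}, let $c$ satisfy (\ref{eqn:ccond}) and (\ref{eqn:IJ}). Then
\[ \E\|\hat f-f\|_c^2=O(\eta^4)+O((n\eta)^{-1}) \qquad\text{as } n\to\infty. \]
If $\Delta>-1$, one has more precisely, for all $n\ge1$ and all $\eta>0$,
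\begin{equation} \E\|\hat f-f\|_c^2 \lesssim \eta^4\left(I_c+\left\{\E(X^{c-2})\right\}^2\right)+\frac{\E(X^{2c-3/2})}{n\eta}+\frac{\E(X^{2c-2})}{n}. \label{eqn:finite} \end{equation}
\end{theorem}
\begin{proof} See Appendix. \end{proof}

\begin{corollary} Under Assumptions \ref{ass:iid}-\ref{ass:ker}, suppose that $\alpha>3/2$, $\xi/p>1/2$, $\Delta>-1$ and $\int_0^\infty(xf''(x))^2dx<\infty$. Then the choice $\eta=n^{-1/5}$ gives $\E\int_0^\infty(\hat f(x)-f(x))^2dx=O(n^{-4/5})$.
\end{corollary}
\begin{proof} Conditions (\ref{eqn:ccond}) and (\ref{eqn:IJ}) hold for $c=1/2$. \end{proof}

\ppn The next result is not used in the proof of Theorem \ref{thm:main}. Its role is to show that (\ref{eqn:IJ}) costs no generality.

\begin{proposition}\label{prop:nec} Under Assumptions \ref{ass:iid}-\ref{ass:ker}, let $c$ satisfy (\ref{eqn:ccond}). If (\ref{eqn:rate}) holds for $\eta=n^{-1/5}$, then (\ref{eqn:IJ}) holds. Hence (\ref{eqn:rate}) is true for all sequences allowed by Assumption \ref{ass:eta} if and only if (\ref{eqn:IJ}) holds.
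\end{proposition}
\begin{proof} See Appendix. \end{proof}

\noindent Neither condition follows from the other assumptions.

\begin{example}\label{ex:counter} Take $\xi=1$, $\theta=\pi/4$, $\alpha=11/4$ and $\beta=1$, so that (\ref{eqn:ccond}) reads $-5/8<c<5/4$. Assumptions \ref{ass:iid}-\ref{ass:ker} hold for both densities below.

$(i)$ Let $f(x)=Cx^2e^{-x}(2+\sin e^x)$, with $C$ a normalising constant. Then $f''(x)=-Cx^2e^x\sin e^x+O(x^2)$ as $x\to\infty$. So $I_c=\infty$, and (\ref{eqn:rate}) fails for every $c$ in the range, including $c=1/2$.

$(ii)$ Let $f(x)=x^2e^{-x}/2$ and $c=-1/2$. Then $I_c<\infty$, but $J_c=\int_0^1x^{-3}f(x)\,dx=\infty$. The proof of Proposition \ref{prop:nec} shows that the risk is infinite for all $n$ and $\eta$.
\end{example}

\section{Concluding remarks}\label{sec:ccl}

Each restriction in (\ref{eqn:ccond}) now has a plain meaning. Those involving $\alpha$ and $\beta$ make $\E(X^{c-2})$ and $\E(X^{2c-3/2})$ finite in (\ref{eqn:finite}). Those involving $\xi$ and $\theta$ say that $c-1$ is the slope of a tangent to $\psi$.

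\ppn The exact form of the Meijer densities hardly matters. The proof of (\ref{eqn:finite}) applies to any convex $\psi\in C^2(\R)$ satisfying (\ref{eqn:psi1})-(\ref{eqn:psi2}), any shift as in Lemma \ref{lem:kernel}, and any $c$ with $c-1$ interior to the range of $\psi'$. For instance, $\psi(w)=w^2/2$ gives the same bound for log-Normal kernels, for every real $c$.

\appendix

\section*{Appendix}

\section{Proofs}

\subsection*{Proof of Proposition \ref{prop:log}}

A Gamma variable with shape $a$ and unit scale has $z$th moment $\Gamma(a+z)/\Gamma(a)$. So (\ref{eqn:Meijer}) says that $\varepsilon/\nu$ is distributed as $\{(V_1/a_1)/(V_2/a_2)\}^\xi$, for independent Gamma variables $V_1,V_2$ with shapes $a_1,a_2$, where $V_i/a_i=1$ if $a_i=\infty$. For finite shapes, $V_1/V_2$ has density proportional to $y^{a_1-1}(1+y)^{-a_1-a_2}$. Up to an additive constant, the log-density of $\log(\varepsilon/\nu)$ is therefore
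\[ \frac{a_1w}{\xi}-(a_1+a_2)\log(p+qe^{w/\xi}), \qquad \frac{a_1w}{\xi}-a_1e^{w/\xi}, \qquad\text{or}\qquad -\frac{a_2w}{\xi}-a_2e^{-w/\xi}, \]
according as $pq>0$, $q=0$ or $p=0$. In each case its derivative is $-\psi'(w)/\gamma^2$.

\ppn On compact sets, (\ref{eqn:psi1})-(\ref{eqn:psi2}) follow from $\psi(0)=\psi'(0)=0$, $\psi''(0)=1$ and $\psi''>0$. At each end of the real line, (\ref{eqn:psi}) leaves two possibilities. Either $\psi'$ has a finite nonzero limit and $\psi''\to0$, or $\psi$, $|\psi'|$ and $\psi''$ are all of order $e^{|w|/\xi}$. The bounds hold in both cases. \qed

\subsection*{Proof of Lemma \ref{lem:kernel}}

It suffices to treat $b=B(\gamma^2)$, since $B(t)=\log(1+\Delta t)$ is allowed when $\Delta>-1$. We use the notation (\ref{eqn:ell}), and a dot stands for $\partial_r$ at fixed $v$. From $\partial_r\gamma^2=-\gamma^2(1-\gamma^2)$ we get $|b|+|\dot b|+|\ddot b|\lesssim\gamma^2$, while $\lambda=\gamma^{-2}=1+e^r/\eta^2$ satisfies $0<\dot\lambda=\ddot\lambda<\lambda$. Now
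\[ \dot u=\dot\lambda\psi(w)-\lambda\dot b\psi'(w), \qquad \ddot u=\ddot\lambda\psi(w)-(2\dot\lambda\dot b+\lambda\ddot b)\psi'(w)+\lambda\dot b^2\psi''(w), \]
and $\psi(w)\le u$. By (\ref{eqn:psi1}), $|w|/\gamma\lesssim\sqrt u$ if $|w|\le1$, and $|w|/\gamma\lesssim u$ otherwise. With (\ref{eqn:psi2}), this gives
\begin{equation} |\dot u|+|\ddot u|+|v|/\gamma\lesssim1+u. \label{eqn:u} \end{equation}
Thus $|\partial_r^je^{-u}|\lesssim(1+u)^2e^{-u}$ for $j\le2$, and
\begin{equation} (1+u)^3e^{-u}\lesssim(1+|v|/\gamma)^{-2}, \qquad\text{whence}\qquad \int(1+u)^3e^{-u}\,dv\lesssim\gamma. \label{eqn:int} \end{equation}
As $\gamma<1$, the first inequality also justifies differentiating under the integral sign, here and below. So $|\partial_r^jZ|\lesssim\gamma$. On the other hand $Z\gtrsim\gamma$, because $u\lesssim1$ for $|w|\le\gamma$. The quotient rule yields
\begin{equation} |\partial_r^j\ell|\lesssim\gamma^{-1}(1+u)^2e^{-u}, \qquad j=0,1,2. \label{eqn:dell} \end{equation}

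\ppn Choose $\delta\in(0,1)$ such that $\kappa/(1-\delta)$ is still in the range of $\psi'$. The convex function $\psi$ lies above its tangent with that slope, so $\kappa w\le(1-\delta)\psi(w)+C$ for a constant $C$. Hence $1+e^{\kappa v}\lesssim e^{(1-\delta)u}$, and by (\ref{eqn:dell}) and (\ref{eqn:u}),
\[ (1+e^{\kappa v})|\partial_r^j\ell|\lesssim\gamma^{-1}(1+u)^2e^{-\delta u}\lesssim\gamma^{-1}(1+|v|/\gamma)^{-4}\le\frac{\gamma^3}{(\gamma^2+v^2)^2}. \]

\ppn Finally, $\int\psi'(w)\,\ell\,dv=-\gamma^2\int\partial_v\ell\,dv=0$, so that
\begin{equation} \mu=\int\left(v-\psi'(w)\right)\ell\,dv. \label{eqn:mu} \end{equation}
By (\ref{eqn:psi2}), the factor $v-\psi'(w)=b+w-\psi'(w)$ and its $r$-derivative $\dot b\psi''(w)$ are both $\lesssim\gamma^2(1+u)$ in absolute value. Then (\ref{eqn:dell}) and (\ref{eqn:int}) give $|\mu|+|\mu'|\lesssim\gamma^2$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

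By (\ref{eqn:ccond}), $\kappa\in(-\xi/p,\xi/q)$, the exponents $c-2$ and $2c-3/2$ lie in $(-\alpha,\beta)$, and $2c-2<\beta$. Together with $J_c<\infty$, this makes the three moments in (\ref{eqn:finite}) finite. Suppose first that $\Delta>-1$. It is then enough to prove (\ref{eqn:finite}), starting from
\[ \E\|\hat f-f\|_c^2\le\|\E\hat f-f\|_c^2+n^{-1}\E\|\Lambda_X\|_c^2. \]

\ppn \underline{Integrated variance term:} By Lemma \ref{lem:kernel},
\begin{equation} \|\Lambda_y\|_c^2=y^{2\kappa}\int e^{2\kappa v}\ell^2(v,\log y)\,dv\lesssim\frac{y^{2\kappa}}{\gamma}\le y^{2c-2}+\frac{y^{2c-3/2}}{\eta}. \label{eqn:var} \end{equation}
This gives the last two terms of (\ref{eqn:finite}).

\ppn \underline{Integrated squared bias term:} The bias $\E\hat g(s)-g(s)$ is the left-hand side of (\ref{eqn:KM}). That identity is valid, since Lemma \ref{lem:kernel} allows $\int vG(v,s)\,dv$ to be differentiated under the integral sign, and the double integral converges absolutely for almost all $s$ by the bounds below. Call this double integral $R(s)$, and set
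\[ A(r)=e^{(\kappa-1)r}\left(g(r)+|g'(r)|+|g''(r)|\right), \qquad H(v,r)=\frac{\gamma(r)}{\gamma^2(r)+v^2}. \]
We have $\gamma^2(r)\le\eta^2e^{-r}$, and $e^{\kappa s}\le e^{\kappa r}(1+e^{\kappa v})$ for $r=s-\tau v$ with $0\le\tau\le1$. So Lemma \ref{lem:kernel} gives
\[ e^{\kappa s}|(\mu g)'(s)|\lesssim\eta^2A(s), \qquad e^{\kappa s}|R(s)|\lesssim\eta^2\int_0^1\!\!\int H(v,s-\tau v)\,A(s-\tau v)\,dv\,d\tau. \]
Clearly $\int H(v,r)\,dv=\pi$ for all $r$. Since $|\partial_r\log H|\le|\partial_r\log\gamma|\le1/2$, we have $H(v,s-\tau v)\le\sqrt e\,H(v,s)$ for $|v|\le1$. For $|v|>1$ we use $H\le v^{-2}$. Hence $\int H(v,s-\tau v)\,dv\le\pi\sqrt e+2$. The Cauchy-Schwarz inequality, followed by the substitution $r=s-\tau v$ in the integral over $s$, yields
\[ \int e^{2\kappa s}R^2(s)\,ds\lesssim\eta^4\int_0^1\!\!\iint H(v,s-\tau v)\,A^2(s-\tau v)\,ds\,dv\,d\tau=\pi\eta^4\int A^2(r)\,dr. \]
By (\ref{eqn:norm}), $\|\E\hat f-f\|_c^2\lesssim\eta^4\int A^2$.

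\ppn To bound $\int A^2$, let $h(r)=e^{(\kappa-1)r}g(r)=e^{(c-1)r}f(e^r)$. Then $A\lesssim h+|h'|+|h''|$ and
\[ \int h(r)\,dr=\E(X^{c-2}), \qquad (\partial_r-c)(\partial_r-c+1)h(r)=e^{(c+1)r}f''(e^r). \]
The first relation bounds the Fourier transform $\Fs h$ by $\E(X^{c-2})$. In the second, the right-hand side has squared $L_2$-norm $I_c$, and the operator has symbol of modulus $|i\omega-c|\,|i\omega-c+1|\ge\omega^2$. Taking Fourier transforms (of tempered distributions) shows that $\int\omega^4|\Fs h|^2d\omega\lesssim I_c$. Using the first bound for $|\omega|\le1$ and the second for $|\omega|>1$, Plancherel's identity gives
\[ \int A^2(r)\,dr\lesssim\int(1+\omega^4)|\Fs h(\omega)|^2d\omega\lesssim\left\{\E(X^{c-2})\right\}^2+I_c. \]
This proves (\ref{eqn:finite}).

\ppn \underline{The borderline case $\Delta=-1$:} Let $\eta\le1$. Fix $B\in C^2[0,1]$ equal to $\log(1-t)$ on $[0,1/2]$, and let $\tilde f$ be the estimator, with bumps $\tilde\Lambda_y$, obtained by taking $b=B(\gamma^2)$. The proof above applies to $\tilde f$. The difference $D_y=\Lambda_y-\tilde\Lambda_y$ vanishes for $y\ge\eta^2$. For $y<\eta^2$ we have $\gamma\asymp1$ and $\nu\asymp y/\eta^2$. Multiplying a random variable by $a$ multiplies the norm $\|\cdot\|_c$ of its density by $a^{c-1}$, so (\ref{eqn:var}) for $\tilde\Lambda_y$ gives
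\[ \|D_y\|_c\lesssim y^{c-1}\left(1+(y/\eta^2)^{c-1}\right). \]
It follows that $\|D_y\|_c\lesssim\eta^2(y^{c-2}+y^{2c-2})$ (consider $c\ge0$ and $c<0$), and that $\|D_y\|_c^2\lesssim y^{2c-2}+y^{4c-4}$ (consider $c\ge1$ and $c<1$). As $J_c<\infty$ with $m=2$,
\begin{equation} \E\|\hat f-\tilde f\|_c^2\le\left(\E\|D_X\|_c\right)^2+n^{-1}\E\|D_X\|_c^2=O(\eta^4)+O(n^{-1}), \label{eqn:tilde} \end{equation}
and the rate carries over from $\tilde f$ to $\hat f$. \qed

\subsection*{Proof of Proposition \ref{prop:nec}}

\underline{Necessity of $J_c<\infty$:} Take $B=0$ in the proof of Lemma \ref{lem:kernel}. It shows that $\ell\gtrsim1/\gamma$ for $|v|\le\gamma$, so that $\int e^{2\kappa v}\ell^2dv\asymp1/\gamma$. Rescaling by $\nu y$ gives $\|\Lambda_y\|_c^2\asymp(\nu y)^{2c-2}/\gamma$, for every $\Delta\ge-1$. Suppose that the risk is finite for one pair $(n,\eta)$. Since $\|\hat f\|_c$ is always finite, so is $\|f\|_c$, and then so is $\E\|\hat f\|_c^2$. But $\hat f\ge\Lambda_{X_1}/n\ge0$, whence $\E\|\Lambda_X\|_c^2<\infty$. For fixed $\eta$, the ratio $\nu y/y^m$ is bounded away from 0 and $\infty$ on $(0,1)$. Thus $J_c<\infty$.

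\ppn \underline{Necessity of $I_c<\infty$:} The proof of (\ref{eqn:tilde}) did not use $I_c$, so if $\Delta=-1$ we may replace $\hat f$ by $\tilde f$. In all cases Lemma \ref{lem:kernel} then applies with $B'(0)=\Delta$, and by hypothesis $\|\E\hat f-f\|_c=O(\eta^2)$ along $\eta=n^{-1/5}$.

\ppn Fix $r$ and let $\eta\to0$, so that $\gamma^2/\eta^2\to e^{-r}$. At fixed $z=v/\gamma$, we have $u\to z^2/2$ and $(v-\psi'(w))/\gamma^2\to\Delta-\psi'''(0)z^2/2$, where $\psi'''(0)=\cos(2\theta)/\xi$. By (\ref{eqn:u}), any polynomial in $|z|$ and $u$, multiplied by $e^{-u}$, is bounded by a multiple of $(1+|z|)^{-2}$. So dominated convergence applies: the density of $z$ tends to the standard Normal density, its second moment tends to 1, and (\ref{eqn:mu}) gives $\mu/\gamma^2\to\Delta-\psi'''(0)/2=1/2$. For a smooth, compactly supported $\varphi$, it follows that
\begin{align*} T_\eta(r) & \doteq\eta^{-2}\int\left(\varphi(r+v)-\varphi(r)\right)\ell(v,r)\,dv \\
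& =\eta^{-2}\left(\mu(r)\varphi'(r)+\int_0^1\!\!\int(1-\tau)v^2\varphi''(r+\tau v)\,\ell(v,r)\,dv\,d\tau\right)\ \longrightarrow\ \frac{e^{-r}}{2}\left(\varphi'(r)+\varphi''(r)\right). \end{align*}
As $|\varphi'(s)|+|\varphi''(s)|$ is at most a multiple of $e^{\kappa s}$, Lemma \ref{lem:kernel} bounds $|T_\eta(r)|$ by a multiple of $e^{(c-2)r}$, uniformly in $\eta$. This is integrable against $g$, because $\E(X^{c-2})<\infty$. By dominated convergence and integration by parts,
\[ \eta^{-2}\int\varphi\,(\E\hat g-g)\,ds=\int T_\eta\,g\,dr\ \longrightarrow\ \frac12\int\varphi(r)\,e^{2r}f''(e^r)\,dr. \]
By the Cauchy-Schwarz inequality, the left-hand side is at most $C(\int e^{-2\kappa s}\varphi^2(s)\,ds)^{1/2}$ in absolute value, with $C$ independent of $\varphi$ and $\eta$. By duality, $e^{(\kappa+2)r}f''(e^r)$ is square integrable, which means that $I_c<\infty$. \qed

\end{document}
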